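\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[An expanding flow without symmetry]{An expanding flow and the $L^p$ Christoffel--Minkowski problem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex hypersurfaces in $\R^{n+1}$ expanding with speed $\psi\s_k(\lambda)^\alpha$, where $\lambda$ denotes the principal radii, $1\le k<n$ and $\alpha>1/k$. Neither $\psi$ nor the initial hypersurface is assumed to be symmetric. The flow preserves uniform convexity for all initial data if and only if $\psi^{1/(1+k\alpha)}$ is a support function. In that case the rescaled flow converges, smoothly away from the origin, to the unique convex solution of the $L^p$ Christoffel--Minkowski problem with $p=1+1/\alpha$. For every $\alpha>1/k$ the limit can have a vertex at the origin. We also obtain the optimal weighted gradient estimate for $1<p<k+1$, and the optimal $C^{1,\beta}$ regularity for $1<p<(k+1)/2$.
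\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
\subsection{An anisotropic expanding flow}
A convex hypersurface which expands by a suitable function of its curvatures becomes round after rescaling. This was shown by Gerhardt \cite{Ger90} and Urbas \cite{U91} for speeds of degree one in the principal radii, and by Gerhardt \cite{Ger14} for other powers. If the speed also depends on the normal direction, one expects the limit to solve a Minkowski type problem instead. We consider the flow
\begin{equation}\label{flow}
\partial_tX=\psi(\nu)\,\s_k(\lambda)^\alpha\,\nu
\end{equation}
of smooth, closed, uniformly convex hypersurfaces $M_t\subset\R^{n+1}$. Here $\nu$ is the outer unit normal and $\s_k(\lambda)$ is the $k$-th elementary symmetric function of the principal radii. Throughout the paper $1\le k\le n-1$, $\alpha>1/k$, and $\psi$ is a positive smooth function on $\Sn$. We put
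\[
m=k\alpha,\qquad q=\frac1\alpha,\qquad p=1+q,\qquad f=\psi^{-q},\qquad \varphi=\psi^{\frac1{1+m}}=f^{-\frac1{k+q}},
\]
so that $m>1$ and $1<p<k+1$.

Let $u$ be the support function of $M_t$. The principal radii are the eigenvalues of $W_u=\nabla^2u+ug$, and \eqref{flow} becomes
\begin{equation}\label{uflow}
\partial_tu=\psi\,\s_k(W_u)^\alpha .
\end{equation}
Set $a(t)=\big((m-1)(T-t)\big)^{-1/(m-1)}$. The function $a(t)U(x)$ solves \eqref{uflow} exactly when
\begin{equation}\label{cm}
\s_k(W_U)=fU^{p-1}\qquad\text{on }\Sn .
\end{equation}
This is the $L^p$ Christoffel--Minkowski problem of Lutwak's theory \cite{L93}. If $U\ge0$ is the support function of a general convex body, we read the left side of \eqref{cm} as the $k$-th area measure of the body.

For $k=n$ and $p>1$ the problem is solved without symmetry in \cite{CW06,HLYZ05}, where the origin is allowed to lie on the boundary of the body. For $k<n$ the standard hypothesis is
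\begin{equation}\label{con}
\nabla^2\varphi+\varphi g\ge0 .
\end{equation}
Under \eqref{con}, convex solutions were found by Guan and Ma \cite{GM03} for $p=1$ (where also $\int xf=0$ is needed), by Hu, Ma and Shen \cite{HMS04} for $p\ge k+1$, and by Guan and Xia \cite{GX18} for $1<p<k+1$ and \emph{even} $f$. The extensions \cite{CH25,HI25} to other measures and to capillary hypersurfaces keep the evenness assumption in this range. Guan and Xia also showed that, for $p$ close to $1$, a non-even solution may vanish at a point. For arbitrary positive $f$ they constructed $C^{1,1}$ admissible solutions when $p\ge(k+1)/2$.

Flow methods for \eqref{cm} were developed in \cite{Iva19,SY20,BIS21,DL22}. The result closest to ours is due to Zhang \cite{Z23}. It states that the rescaled flow \eqref{flow} converges smoothly to a solution of \eqref{cm} if $M_0$ is origin-symmetric, $\psi$ is even, and \eqref{con} is strict. We remove all three assumptions.

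\begin{thm}\label{main}
Assume \eqref{con}.
\begin{enumerate}[\rm(i)]
\item There is exactly one support function $U\ge0$, $U\not\equiv0$, which solves \eqref{cm}. Its body $K$ has interior points and is strictly convex. On $\{U>0\}$ the function $U$ is smooth and $W_U>0$, and $\partial K\setminus\{0\}$ is a smooth hypersurface with positive principal curvatures.
\item For every smooth, closed, uniformly convex $M_0$, the flow \eqref{flow} has a unique smooth, uniformly convex solution on a finite maximal interval $[0,T)$. As $t\to T$,
\[
u(\cdot,t)/a(t)\to U\qquad\text{in }C^1(\Sn)\text{ and in }C^\infty_{\rm loc}(\{U>0\}).
\]
\item If $U>0$, there is $\xi_0\in\R^{n+1}$ such that, without any rescaling,
\[
u(\cdot,t)-a(t)U-\langle\xi_0,\cdot\rangle\to0\qquad\text{in }C^\infty(\Sn).
\]
We have $U>0$ whenever $\psi$ is even or, more generally, invariant under a subgroup of $O(n+1)$ which fixes no nonzero vector.
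\item If $x$ is an interior point of $\{U=0\}$, then $u(x,t)$ remains bounded as $t\to T$.
\end{enumerate}
\end{thm}

The next theorem describes $U$ near its zeros and does not need \eqref{con}. A $C^2$ function $u$ is \emph{admissible} if $W_u$ lies in the cone $\Gamma_k=\{\s_1>0,\dots,\s_k>0\}$. We call $U$ a \emph{generalised admissible solution} of \eqref{cm} if it is the uniform limit of smooth admissible functions $u_j$ with $\s_k(W_{u_j})\to fU^{p-1}$ uniformly. Such a function is in particular a viscosity solution.

\begin{thm}\label{reg}
Let $1<p<k+1$ and let $f$ be any positive smooth function. Then \eqref{cm} has a generalised admissible solution $U\ge0$, $U\not\equiv 0$, with
\begin{equation}\label{sharp}
|\nabla U|^2\le CU^{\frac{2p}{k+1}},\qquad \|U\|_{C^{1,\beta}(\Sn)}\le C,\qquad \beta=\min\Big\{1,\frac p{k+1-p}\Big\}.
\end{equation}
The constant depends only on $n,k,p$ and $\|\log f\|_{C^2}$. If \eqref{con} holds, the solution of Theorem \ref{main} has these properties.
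\end{thm}

Finally, the hypothesis \eqref{con} cannot be weakened, and the convergence need not be smooth on the whole sphere.

\begin{thm}\label{opt}
Fix any $1\le k\le n-1$ and $\alpha>1/k$.
\begin{enumerate}[\rm(i)]
\item If \eqref{con} fails, there is a smooth, closed, uniformly convex $M_0$ for which a principal radius of $M_t$ tends to zero in finite time while $M_t$ stays bounded.
\item There is $\psi$ satisfying \eqref{con} strictly such that $\{U=0\}$ is a spherical cap of positive radius, and $U$ is comparable to $\operatorname{dist}(\cdot,\{U=0\})^{\frac{k+1}{k+1-p}}$ near this cap. Hence the exponent $\frac{2p}{k+1}$ in \eqref{sharp} is optimal, and so is $\beta$ whenever $\beta<1$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{reg} extends \cite[Theorem 1.2]{GX18} to the remaining range $p<(k+1)/2$, in which $C^{1,1}$ regularity is false by Theorem \ref{opt}. Weighted gradient estimates with smaller exponents go back to Huang and Lu \cite{HL13} and to \cite{GX18}; see also \cite{G23,HI24}. For $k=n$, the growth rate in Theorem \ref{opt}(ii) is familiar from the Monge--Amp\`ere obstacle problem \cite{S05,JTX25}.
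\end{rem}

\begin{rem}
When $U$ has zeros we prove no rate of convergence. In particular, we do not know whether $u-a(t)U$ is then bounded on all of $\Sn$.
\end{rem}

The proof in \cite{Z23} rests on a positive lower bound for the normalised support function, and Theorem \ref{opt} shows that there is no such bound in general. We therefore construct the limit first, by an elliptic approximation. The Minkowski inequality then forces the flow to converge uniformly to it, and the small perturbation theorem of Savin \cite{S07} and Y.~Wang \cite{YW13} gives smooth convergence wherever the limit is positive.

Section \ref{sec:2} contains the tools, the evolution equations and a monotone quantity. In Section \ref{sec:3} we introduce the approximating equation and prove the gradient estimate. Section \ref{sec:4} gives the second order estimates, Theorem \ref{reg}, and the existence of the flow up to its blow-up time. Theorems \ref{main} and \ref{opt} are proved in Sections \ref{sec:5} and \ref{sec:6}.

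\section{Preliminaries}\label{sec:2}
Integrals are taken over $\Sn$ unless a domain is shown. We write $b_{ij}=(W_u)_{ij}$ and $\rho^2=u^2+|\nabla u|^2$. The tensor $b_{ijl}=\nabla_lb_{ij}$ is totally symmetric. In an orthonormal frame with $b_{ij}=\lambda_i\delta_{ij}$ at the point considered,
\begin{equation}\label{ids}
b_{ii11}=b_{11ii}+\lambda_i-\lambda_1,\qquad
\Big(\frac{\rho^2}2\Big)_i=\lambda_iu_i,\qquad
\Big(\frac{\rho^2}2\Big)_{ii}=\sum_lb_{iil}u_l+\lambda_i^2-u\lambda_i .
\end{equation}
For a support function, $\rho\le\max u$. When convenient, we extend $u$ and $\varphi$ to $\R^{n+1}\setminus\{0\}$ homogeneously of degree one, and denote Euclidean derivatives by $D$. At $x\in\Sn$, the matrix $D^2u$ equals $W_u$ on $x^\perp$ and annihilates $x$. Thus admissible functions are subharmonic, and \eqref{con} says that $\varphi$ is convex.

We use the following standard facts (see \cite{W09,U91}). On $\Gamma_k$ the matrix $\s_k^{ij}=\partial\s_k/\partial b_{ij}$ is positive and $\s_k^{1/k}$ is concave. Moreover
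\begin{equation}\label{sk}
\sum_i\s_k^{ii}=(n-k+1)\s_{k-1},\qquad \lambda_1\s_k^{11}\ge\frac kn\s_k\quad\text{if }\lambda_1=\max_i\lambda_i .
\end{equation}
The function $S(h)=\s_k(h^{-1})^{-1/k}$ is concave on positive definite matrices.

Put $V(u)=\int u\,\s_k(W_u)$, $\cV(u)=V(u)^{1/(k+1)}$ and $\|u\|=(\int f|u|^p)^{1/p}$.

\begin{lem}[\cite{GMTZ10}; see also {\cite[Lemma 2.1]{GX18}}]\label{AF}
Let $u>0$ be smooth and admissible. The first variation of $V$ in the direction $w$ is $(k+1)\int w\,\s_k(W_u)$. The bilinear form $\int w\,\s_k^{ij}(W_u)(W_{w'})_{ij}$ is symmetric, and
\begin{equation}\label{af}
V(u)\int w\,\s_k^{ij}(W_u)(W_w)_{ij}\le k\Big(\int w\,\s_k(W_u)\Big)^2,
\end{equation}
with equality only if $w$ is a multiple of $u$ plus a linear function. Furthermore,
\begin{equation}\label{quer}
\cV(u)\le C\Big(\int\s_k(W_u)\Big)^{1/k}\le C'\int u .
\end{equation}
\end{lem}

For support functions $u,w$ of arbitrary convex bodies, with $\s_k(W_u)$ read as a measure, we have the Minkowski inequality \cite[Chapter 7]{Sch14}
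\begin{equation}\label{mink}
\int w\,\s_k(W_u)\ge\cV(u)^k\,\cV(w).
\end{equation}

We need two more known results. The first is the constant rank theorem of \cite{CGM07,BG09}, applied to the operator $-\s_k^{-1/k}$.

\begin{thmA}
Let $u$ be a smooth convex solution of $\s_k(D^2u)=H(x,u)$ in a connected open subset of Euclidean space. If $H$ is smooth and positive and $H^{-1/k}$ is locally convex in $(x,z)$, then $D^2u$ has constant rank.
\end{thmA}

\begin{thmB}[{\cite[Corollary 1.2]{YW13}}]
Let $U$ be a smooth solution of $u_t=\mathcal F(D^2u,Du,u,x)$ in a parabolic cylinder $\overline{Q_1}$. Suppose that $\mathcal F$ is continuous and nondecreasing in $D^2u$, and is smooth and uniformly elliptic near the $2$-jets of $U$. For each small $\epsilon_1>0$ there are $\epsilon_0,C>0$ such that every solution with $|u-U|\le\epsilon_0$ in $Q_1$ satisfies $\|u-U\|_{C^2(Q_{1/2})}\le\epsilon_1$ and $\|u-U\|_{C^{2,1/2}(Q_{1/2})}\le C$, in parabolic norms.
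\end{thmB}

\subsection{Evolution equations}
The flow commutes with translations, and adding a fixed linear function to $u$ does not affect the assertions of Theorem \ref{main}. We may therefore assume that $M_0$ encloses the origin. Let $v=\psi\s_k^\alpha$ be the speed, and put
\[
a^{ij}=\partial v/\partial b_{ij},\qquad \cL=a^{ij}\nabla^2_{ij},\qquad \cT=\textstyle\sum_ia^{ii}.
\]
Note that $a^{ij}b_{ij}=mv$. The next computation is essentially contained in \cite{Iva19,Z23}.

\begin{lem}\label{evo}
Along a uniformly convex solution of \eqref{uflow},
\begin{gather*}
(\partial_t-\cL)v=\cT v,\qquad (\partial_t-\cL)u=\cT u+(1-m)v,\\
(\partial_t-\cL)\frac{\rho^2}2=(m+1)uv+v\langle\nabla\log\psi,\nabla u\rangle-\sum_ia^{ii}\lambda_i^2 .
\end{gather*}
If \eqref{con} holds and $h=W_u^{-1}$, then $(\partial_t-\cL)h_{11}\le\cT h_{11}$ in any frame diagonalising $W_u$ at the point.
\end{lem}

\begin{proof}
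The three identities follow from $\partial_tb_{ij}=v_{ij}+v\delta_{ij}$, from $a^{ij}b_{ijl}=v_l-v(\log\psi)_l$, and from \eqref{ids}.

For the inequality write $v=\Theta(\varphi,S(h))$ with $\Theta(\varphi,S)=\varphi^{m+1}S^{-m}$. The function $\Theta$ is convex and homogeneous of degree one, with $\Theta_\varphi>0$ and $S\Theta_S=-mv$. By \eqref{con},
\[
\partial_tb_{11}=v_{11}+v\ge\Theta_\varphi(\varphi_{11}+\varphi)+\Theta_S(S_{11}+S)\ge\Theta_SS_{11}-mv .
\]
Since $S$ is concave and $\Theta_S<0$, we have
\[
\Theta_SS_{11}\ge\sum_i a^{ii}b_{ii11}-2\sum_{i,l}a^{ii}h_{ll}b_{1il}^2 .
\]
Now \eqref{ids} gives $(\partial_t-\cL)b_{11}\ge-\cT\lambda_1-2\sum a^{ii}h_{ll}b_{1il}^2$. The claim follows from the identity
\[
(\partial_t-\cL)h_{11}=-h_{11}^2\Big((\partial_t-\cL)b_{11}+2\sum_{i,l}a^{ii}h_{ll}b_{1il}^2\Big).\qedhere
\]
\end{proof}

\subsection{A monotone quantity}
Define $\eta(t)=\|v\|^q/\cV(u)^k$. Its monotonicity is a scale invariant form of an observation in \cite[Section 2]{Z23}.

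\begin{lem}\label{mono}
Along \eqref{uflow}, $\eta$ is nonincreasing and $\frac d{dt}\cV(u)=\eta\|v\|=\eta^{1+\alpha}\cV(u)^m$.
\end{lem}

\begin{proof}
Since $\s_k=fv^q$, we have $I:=\|v\|^p=\int v\s_k=\int\psi\s_k^{1+\alpha}$ and $V'=(k+1)I$. This gives the formula for $\cV'$. By \eqref{af},
\[
I'=(1+\alpha)\int v\,\s_k^{ij}(W_v)_{ij}\le(1+\alpha)k\frac{I^2}V=(1+\alpha)kI\frac{\cV'}{\cV}.
\]
Hence $\eta=I^{1/(1+\alpha)}\cV^{-k}$ does not increase.
\end{proof}

\section{Bounds of the support function}\label{sec:3}
As in \cite{CW06}, we replace $fz^q$ by a function which vanishes faster at $z=0$. Our choice is made so that Theorem A still applies. For $0<\ve\le1$ and $z>0$ let
\[
H(x,z)=\Big(\varphi(x)^{1+\frac qk}z^{-\frac qk}+\ve\,\varphi(x)^3z^{-2}\Big)^{-k}.
\]
If \eqref{con} holds, then $H^{-1/k}$ is locally convex in $(x,z)$, because for $l>0$ the function $(\varphi,z)\mapsto\varphi^{1+l}z^{-l}$ is convex and increasing in $\varphi$.

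Until Section \ref{sec:long}, constants $c,C>0$ depend only on $n,k,p$ and $\|\log f\|_{C^2}$ unless stated otherwise. In particular they do not depend on $\ve$. For $\frac12\le|x|\le2$ we have
\begin{gather}
z\,\partial_z\log H\ge q,\qquad |D_x^i\partial_z^j\log H|\le Cz^{-j}\quad(1\le i+j\le2),\label{H1}\\
c\min\{z^q,z^{2k}\}\le H\le C\min\{z^q,\ve^{-k}z^{2k}\}.\label{H2}
\end{gather}
We look for a constant $\mu>0$ and a smooth admissible function $u>0$ such that
\begin{equation}\label{app}
\s_k(W_u)=\mu H(x,u),\qquad V(u)=1 .
\end{equation}
Lemmas \ref{C0}, \ref{grad}, \ref{holder} and \ref{pog} concern such a pair. We write $F^{ij}=\s_k^{ij}/\s_k$, so that $F^{ij}b_{ij}=k$.

\begin{lem}\label{C0}
We have $c\le\mu\le C$, $\int u\ge c$ and $c\ve\le u\le C$.
\end{lem}

\begin{proof}
By \eqref{quer}, $\int u\ge c$ and $\int\s_k\ge c_0$. Therefore $\int uH=\mu^{-1}\le c_0^{-1}\int H$. Where $u\ge2/c_0$ we have $H/c_0\le uH/2$, and elsewhere $H\le C$. It follows that $\mu^{-1}=\int uH\le C$, and then $\int u\le C$ by \eqref{H2}. Since $u$ is subharmonic, $u\le C$.

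Next, $\mu^{-1}=\int uH\ge c\int u^{2k+1}\ge c$. At a minimum point $W_u\ge ug$, so $u^k\le C\ve^{-k}u^{2k}$ there.
\end{proof}

\subsection{A gradient estimate}
Put
\[
\gamma=\frac{2p}{k+1},\qquad \delta=1-\frac\gamma2=\frac{k-q}{k+1}.
\]
We start from the test function of \cite{GX18}. To reach the exponent $\gamma$, we show that the gradient direction contributes almost $1$ to the sum $\sum F^{ii}\lambda_i=k$, and we absorb the error by a lower order correction of the weight.

\begin{lem}\label{grad}
We have $|\nabla u|^2\le Cu^\gamma$.
\end{lem}

\begin{proof}
Let $M=\max u$ and $\omega(z)=\gamma\log z-\frac\gamma{2\delta}(z/M)^\delta$. Then
\[
\hat\gamma:=u\,\omega'(u)=\gamma\Big(1-\frac12(u/M)^\delta\Big)\in\Big[\frac\gamma2,\gamma\Big],\qquad -\omega''(u)\ge\frac{\hat\gamma}{u^2}.
\]
It suffices to bound $Q=|\nabla u|^2/u^\gamma$ at a maximum point of $\log|\nabla u|^2-\omega(u)$. We may assume that $Q$ is large there.

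Choose the frame so that $u_1=|\nabla u|$. The first order condition gives $u_{1i}=0$ for $i>1$ and $u_{11}=\hat\gamma u_1^2/(2u)$, so we may take $W_u$ diagonal. Using $u_{1ii}=b_{ii1}-u_1\delta_{1i}$ and dropping the terms $F^{ii}u_{ii}^2$ with $i>1$, we get from the second order condition
\[
0\ge F^{11}\Big[\Big(-\omega''-\frac12\omega'^2\Big)u_1^2-2\Big]+\frac2{u_1}\nabla_1\big(\log H(x,u)\big)-\omega'\Big(k-u\sum_iF^{ii}\Big).
\]
Here $(-\omega''-\frac12\omega'^2)u_1^2\ge(2-\hat\gamma)u_{11}/u$. Put $E=u/u_1=Q^{-1/2}u^\delta$, which is small. Multiplying by $u$ and using \eqref{H1}, we obtain
\begin{equation}\label{g1}
0\ge F^{11}\lambda_1\Big(2-\hat\gamma-\frac{4u}{\lambda_1}\Big)+2q-k\hat\gamma-CE .
\end{equation}
Since $\lambda_1\ge u_{11}\ge cuE^{-2}$, the bracket is at least $2-\hat\gamma-CE^2>0$. Also,
\begin{equation}\label{g2}
\frac{\s_k}{\lambda_1^k}\le Cu^{q-k}E^{2k}=CQ^{-\frac{k+1}2}E^{k-1}.
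\end{equation}

We claim that $F^{11}\lambda_1\ge1-CE$. If $k=1$, then $F^{11}\lambda_1=\lambda_1/\s_1\ge1$ by \eqref{g2}. If $k\ge2$, write $\s_k=\lambda_1\s_{k-1}(\lambda|1)+\s_k(\lambda|1)$, so that $1-F^{11}\lambda_1=\s_k(\lambda|1)/\s_k$. We may assume $\s_k(\lambda|1)>0$. Then $(\lambda|1)\in\Gamma_k$, and Maclaurin's inequality gives
\[
\s_k(\lambda|1)\le C\s_{k-1}(\lambda|1)^{\frac k{k-1}}\le C\Big(\frac{\s_k}{\lambda_1}\Big)^{\frac k{k-1}}=C\s_k\Big(\frac{\s_k}{\lambda_1^k}\Big)^{\frac1{k-1}}\le C\s_kE .
\]
This proves the claim. Now \eqref{g1} yields
\[
0\ge2p-(k+1)\hat\gamma-CE=u^\delta\big(pM^{-\delta}-CQ^{-1/2}\big),
\]
and hence $Q\le C$.
\end{proof}

\section{Higher regularities}\label{sec:4}
\subsection{Second order estimates}
The equation degenerates as $u\to0$, so we estimate second differences rather than second derivatives.

\begin{lem}\label{holder}
Let $1<s\le2$ and suppose $|\nabla u^{1/s}|\le L$. Then $\|u\|_{C^{1,s-1}(\Sn)}\le C$, where $C$ depends also on $s$ and $L$.
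\end{lem}

\begin{proof}
In $\R^{n+1}\setminus\{0\}$ we have $D^2u\in\Gamma_k$ and $\s_k^{1/k}(D^2u)=J(x,u)$, where $J=(\mu H)^{1/k}$. The function $u^{1/s}$ is Lipschitz on $\frac12\le|x|\le2$. Put $\Delta_yu(x)=u(x+y)+u(x-y)-2u(x)$ and
\[
A=\sup\Big\{\frac{\Delta_yu(x)}{|y|^s|x|^{1-s}}:\ 0<|y|\le\frac{|x|}4\Big\}.
\]
We first show that $A\le C$. The constants below stay bounded as $s\uparrow2$, so we may assume $s<2$. If $A>0$, the supremum is attained at some $(x,y)$ with $|x|=1$ and $r=|y|>0$, because $u$ is smooth. If $r\ge\frac18$, then $A\le C$. Otherwise we vary $x$ with $y$ fixed and find
\[
D^2u(x+y)+D^2u(x-y)-2D^2u(x)\le Ar^sD^2|x|^{1-s}.
\]
We contract this with the derivative of $\s_k^{1/k}$ at $D^2u(x)$. The matrix $D^2|x|^{1-s}$ has the eigenvalue $1-s$ on $x^\perp$ and the eigenvalue $s(s-1)$ in the direction $x$. The $(x,x)$ entry of $\s_k^{ij}(D^2u)$ is $\s_{k-1}(W_u)$. By \eqref{sk}, the right side becomes a positive multiple of
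\[
(s-1)\big(s-(n-k+1)\big)\s_{k-1}(W_u),
\]
which is nonpositive since $k\le n-1$. On the left side we use concavity and homogeneity. With $u=u(x)$ and $u_\pm=u(x\pm y)$, this gives
\begin{equation}\label{three}
J(x+y,u_+)+J(x-y,u_-)-2J(x,u)\le0 .
\end{equation}

Fix a large $N$ depending on the Lipschitz constant of $u^{1/s}$. If $u\le(Nr)^s$, then $u_\pm\le Cr^s$ and $A\le C$. If $u>(Nr)^s$, then $|u_\pm-u|\le Cru^{1-1/s}\le u/2$. By Taylor's formula and \eqref{H1}, the left side of \eqref{three} is then at least
\[
J(x,u)\Big(\frac{q}{k}\,\frac{Ar^s}u-Cr^2-Cr^2u^{-2/s}\Big).
\]
Therefore $Ar^s\le Cr^2u^{1-2/s}\le Cr^s$. In both cases $A\le C$.

Now let $x$ be near $\Sn$ and let $r$ be small. The function $y\mapsto\Delta_yu(x)$ is subharmonic and vanishes at $0$, so its integral over $B_r$ is nonnegative. Together with the upper bound, this gives
\[
\int_{B_r}|\Delta_yu(x)|\,dy\le Cr^{n+1+s}.
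\]
Let $u_r=u*\chi_r$, where $\chi_r$ is an even mollifier supported in $B_r$. We have
\[
u_r-u=\frac12\int_{B_r}\Delta_yu\,\chi_r(y)\,dy,\qquad D^2u_r=\frac12\int_{B_r}\Delta_yu\,D^2\chi_r(y)\,dy .
\]
Hence $|u_r-u|\le Cr^s$ and $|D^2u_r|\le Cr^{s-2}$. Taking $r=|y|$, we get $|\Delta_yu|\le C|y|^s$, which is equivalent to the asserted estimate.
\end{proof}

For convex solutions we also have an estimate of Pogorelov type; compare \cite{CW01}.

\begin{lem}\label{pog}
If $W_u>0$, then $u\,\lambda_{\max}\le C$.
\end{lem}

\begin{proof}
Let $M=\max u$ and $A=1/(8M^2)$. Maximise $\log W_u(\xi,\xi)+\log u+A\rho^2/2$ over unit tangent vectors $\xi$. At the maximum take $W_u$ diagonal and $\xi=e_1$, so that $\lambda_1=\lambda_{\max}$. Put
\[
B_i=b_{11i}/\lambda_1,\qquad Y_i=u_i/u,\qquad Z_i=A\lambda_iu_i .
\]
Then $B_i=-Y_i-Z_i$. Since $Y_iZ_i\ge0$, we have $B_i^2\ge Y_i^2$.

Write $\log H$ for the composite function $\log H(x,u)$. We differentiate \eqref{app} twice and use the concavity of $\log\s_k$ in the diagonal entries. Since $\s_k^{ii}-\s_k^{11}=(\lambda_1-\lambda_i)\s_{k-2}(\lambda|1i)\le\lambda_1\s_{k-2}(\lambda|1i)$, we obtain
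\[
\sum_iF^{ii}b_{ii11}\ge(\log H)_{11}+\frac2{\s_k}\sum_{i>1}\s_{k-2}(\lambda|1i)\,b_{11i}^2\ge(\log H)_{11}+2\lambda_1\sum_i(F^{ii}-F^{11})B_i^2 .
\]
Here $\s_{-1}=0$. By \eqref{H1}, $(\log H)_{11}\ge-Cu^{-2}$ and $\langle\nabla\log H,\nabla u\rangle\ge-C$.

We now apply $F^{ij}\nabla^2_{ij}$ to the test function and use \eqref{ids}. The terms $\sum F^{ii}$ coming from $\log b_{11}$ and from $\log u$ cancel, and we find
\[
0\ge\sum_iF^{ii}(B_i^2-Y_i^2)-2F^{11}|B|^2+AF^{11}\lambda_1^2-\frac C{u^2\lambda_1}-C .
\]
Since $2|B|^2\le Cu^{-2}+4A^2M^2\lambda_1^2$, this implies
\[
0\ge F^{11}\Big(\frac A2\lambda_1^2-\frac C{u^2}\Big)-\frac C{u^2\lambda_1}-C .
\]
If $u\lambda_1$ is large, the first term is at least $c\lambda_1$ by \eqref{sk}. It follows that $u\lambda_1\le C$.
\end{proof}

\subsection{The self-similar solution}
\begin{lem}\label{exist}
Problem \eqref{app} has a solution. If \eqref{con} holds, it has a solution with $W_u>0$.
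\end{lem}

\begin{proof}
Fix $\ve$. We use the continuity method with $\varphi_t=1-t+t\varphi$, $0\le t\le1$. For $t=0$ there is a constant solution.

The linearisation of \eqref{app} in $(u,\mu)$ is Fredholm of index zero. An element $(w,\dot\mu)$ of its kernel satisfies
\[
\s_k^{ij}(W_w)_{ij}=\s_k\Big(w\,\partial_z\log H+\frac{\dot\mu}\mu\Big),\qquad\int w\s_k=0 .
\]
Multiplying by $w$ and using \eqref{af}, we get $\int\s_kw^2\,\partial_z\log H\le0$. Hence $w=0$ and $\dot\mu=0$. This proves openness.

By Lemmas \ref{C0} and \ref{grad}, we can apply Lemma \ref{holder} with $s=2$ and a constant $L$ depending on $\ve$. Thus $W_u$ stays in a compact subset of $\Gamma_k$, and the Evans--Krylov and Schauder estimates give closedness.

If \eqref{con} holds, it holds for all $\varphi_t$. A limit of solutions with $W_u>0$ has $W_u\ge0$, and $W_u$ has constant rank by Theorem A. At a minimum point of $u$ we have $W_u\ge ug>0$. So the condition $W_u>0$ is closed as well as open.
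\end{proof}

The next lemma is Lutwak's uniqueness argument \cite{L93}, in the form needed for the flow.

\begin{lem}\label{var}
Let $U\ge0$ be a nonzero support function solving \eqref{cm}, and put $\Lambda=\cV(U)/\|U\|$. Then $\cV(w)\le\Lambda\|w\|$ for every support function $w\ge0$, with equality only for multiples of $U$. In particular, $U$ is unique.
\end{lem}

\begin{proof}
We have $V(U)=\|U\|^p>0$, and hence $\Lambda=\|U\|^q/\cV(U)^k$. By \eqref{mink} and H\"older's inequality,
\[
\cV(U)^k\cV(w)\le\int fwU^q\le\|w\|\,\|U\|^q .
\]
Equality in the last step forces $w$ to be a multiple of $U$. Two solutions are therefore proportional, and they coincide because $q\ne k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg} and Theorem \ref{main}{\rm(i)}]
Let $(u_\ve,\mu_\ve)$ be given by Lemma \ref{exist}. Since $1+\beta=\min\{2,1/\delta\}$, Lemma \ref{grad} allows us to apply Lemma \ref{holder} with $s=1+\beta$, uniformly in $\ve$. Along a sequence $\ve\to0$, we have $\mu_\ve\to\mu_0>0$, and $u_\ve$ converges in $C^1$ to a nonzero function $U_0\ge0$ satisfying \eqref{sharp}. Also $H\to fz^q$ uniformly for bounded $z$. Hence $U=\mu_0^{-1/(k-q)}U_0$ is a generalised admissible solution of \eqref{cm}.

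Assume now \eqref{con}. Then $U$ is the support function of a body $K\ne\{0\}$. It solves \eqref{cm} by the weak continuity of area measures, and it is unique by Lemma \ref{var}. Since $U\in C^1$, every face of $K$ is a point. So $K$ is strictly convex and has interior points. By Lemma \ref{pog} and the Evans--Krylov theorem, $U$ is smooth on $\Omega=\{U>0\}$.

The zero set of $U$ in $\R^{n+1}$ is a convex cone containing no line, so $\Omega$ is connected. By Theorem A, $W_U$ has constant rank on $\Omega$. The map $DU:\Sn\to\partial K$ is onto, and $DU=0$ exactly where $U=0$. Thus $DU$ maps $\Omega$ onto $\partial K\setminus\{0\}$, and its Jacobian $\det W_U$ cannot vanish identically. Hence $W_U>0$ on $\Omega$. By convexity $DU$ is then injective on $\Omega$, so it is a smooth parametrisation of $\partial K\setminus\{0\}$ with positive principal radii.
\end{proof}

\subsection{Bounds of the speed and the principal radii along the flow}\label{sec:long}
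\begin{lem}\label{long}
Assume \eqref{con}. The smooth, uniformly convex solution of \eqref{uflow} has a finite maximal existence time $T$, and $\max u(\cdot,t)\to\infty$ as $t\to T$.
\end{lem}

\begin{proof}
Short time existence and uniqueness are standard. Since $\frac d{dt}\min u\ge c(\min u)^m$ and $m>1$, we have $T<\infty$. As $u$ increases in time, it remains to exclude that $u\le R$ on $[0,T)$. Suppose this bound holds, and let the constants depend also on $R$ and $M_0$.

By Lemma \ref{evo}, $\min v$ does not decrease. For an upper bound we argue as in \cite{Iva19,Z23}. Put $\zeta=\log(v/u)$ and $A=1/(2R^2)$. Then
\[
(\partial_t-\cL)\zeta=(m-1)\frac vu+a^{ij}\zeta_i\zeta_j+2a^{ij}\zeta_i\frac{u_j}u .
\]
At a maximum of $\zeta+A\rho^2/2$ attained at a positive time, we have $\zeta_i=-A\lambda_iu_i$. The last term above is therefore nonpositive, and by \eqref{sk}
\[
0\le Cv+(A^2R^2-A)\sum_ia^{ii}\lambda_i^2\le Cv-cv\lambda_{\max}.
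\]
So $\lambda_{\max}$ and $v$ are bounded at that point. It follows that $v\le C$ everywhere.

The first identity and the inequality of Lemma \ref{evo} show, by the maximum principle, that the maximum of $h(\xi,\xi)/v$ over unit vectors does not increase. Hence $\lambda_{\min}\ge c$. Then $\lambda_{\max}\lambda_{\min}^{k-1}\le\s_k\le C$ bounds $\lambda_{\max}$, and the equation is uniformly parabolic.

By the Krylov--Safonov theorem, $v$ is uniformly H\"older continuous. At each time $u$ solves the concave equation $\s_k^{1/k}(W_u)=(v/\psi)^{1/m}$, so $\nabla^2u$ is uniformly H\"older continuous in space \cite[Chapter 8]{CC95}. As $u_t$ is bounded, interpolation gives H\"older continuity in time too. Schauder theory now bounds all derivatives. The solution therefore extends beyond $T$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:5}
Part (i) and the existence statement in (ii) have been proved above.

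\subsection{Convergence}
By \eqref{mink} and H\"older's inequality,
\[
\cV(u)^k\cV(U)\le\int U\s_k(W_u)=\int fUv^q\le\|U\|\,\|v\|^q .
\]
Thus $\eta\ge\Lambda$. By Lemma \ref{mono}, $\eta$ decreases to a limit $\eta_\infty\ge\Lambda$. Since $\frac d{dt}\|u\|\le\|v\|$, Lemmas \ref{mono} and \ref{var} give
\begin{equation}\label{key}
\Lambda\|u(t)\|\ge\cV(u(t))\ge\cV(u(0))+\eta_\infty\big(\|u(t)\|-\|u(0)\|\big).
\end{equation}
A support function $u\ge0$ with maximum at $x_0$ satisfies $u(x)\ge u(x_0)\langle x,x_0\rangle$. Hence
\begin{equation}\label{sup}
\max u\le C\|u\|,
\end{equation}
where $C$ depends only on $n,p$ and $\min f$. So $\|u(t)\|\to\infty$ by Lemma \ref{long}, and \eqref{key} shows that $\eta_\infty=\Lambda$ and $\cV(u)/\|u\|\to\Lambda$. By \eqref{sup}, the Blaschke selection theorem and the equality case of Lemma \ref{var}, we conclude that $u/\|u\|\to U/\|U\|$ uniformly.

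Put $A(t)=\cV(u)/\cV(U)$, so that $u/A\to U$. The two expressions for $\Lambda$ in Lemma \ref{var} and its proof give $\Lambda^{1+\alpha}=\cV(U)^{1-m}$. By Lemma \ref{mono}, $A'=(\eta/\Lambda)^{1+\alpha}A^m$. Integrating from $t$ to $T$, we get $A/a\to1$. Therefore $\tilde u=u/a\to U$ uniformly. The convergence holds in $C^1$, because the functions are convex and $U\in C^1$.

In the time variable $\tau=\log a(t)$ we have
\begin{equation}\label{nflow}
\partial_\tau\tilde u=\psi\,\s_k(W_{\tilde u})^\alpha-\tilde u .
\end{equation}
Extend $\s_k^\alpha$ by zero outside $\Gamma_k$. The extension is continuous and nondecreasing. Near any point of $\{U>0\}$, the function $U$ is a smooth stationary solution of \eqref{nflow} with $W_U>0$. For all large $\tau_0$, Theorem B therefore applies to $\tilde u(\cdot,\tau_0+\cdot)$ in a fixed small coordinate cylinder. Schauder theory then bounds all derivatives locally, and interpolation gives convergence in $C^\infty_{\rm loc}(\{U>0\})$. This proves (ii).

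\subsection{The case $U>0$}
If $\psi$ is invariant under a subgroup of $O(n+1)$, then so is $K$, by uniqueness. If the group fixes no nonzero vector, the centroid of $K$ is the origin, and hence $U>0$.

Assume $U>0$. By (ii), $w=\tilde u-U\to0$ in $C^\infty(\Sn)$. We have
\[
\partial_\tau w=\mathcal Aw+N,\qquad \mathcal Aw=\alpha\frac U{\s_k}\s_k^{ij}(W_w)_{ij}-w,\qquad |N|\le C\|w\|_{C^2}^2,
\]
where the coefficients are evaluated at $W_U$. Let $|\cdot|_2$ be the norm of $L^2(U^{-1}\s_k\,dx)$. By interpolation, $|N|_2\le C|w|_2^{3/2}$.

By Lemma \ref{AF}, the elliptic operator $\mathcal A$ is self-adjoint in this space. It has the eigenvalue $m-1$ on $\R U$ and the eigenvalue $-1$ on the linear functions, and all its other eigenvalues are less than $-1$. Let $y$ and $z$ be the norms of the components of $w$ in $\R U$ and in its orthogonal complement. Then, for almost every $\tau$,
\[
y'\ge(m-1)y-o(1)(y+z),\qquad z'\le-z+o(1)(y+z).
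\]
If $y>z$ at some sufficiently late time, then $y-z$ grows exponentially from then on, which contradicts $w\to0$. So eventually $y\le z$ and $z'\le-\frac56z$. It follows that $|N|_2\le Ce^{-5\tau/4}$.

We apply Duhamel's formula in each of the three spectral subspaces, integrating from $\tau=\infty$ in $\R U$. This gives a linear function $\ell$ with $|e^\tau w-\ell|_2\le Ce^{-c\tau}$. On the other hand, $\|e^\tau w-\ell\|_{C^j}\le C_je^\tau$ for every $j$. Interpolating with $j$ large, we see that $u-aU=e^\tau w\to\ell$ in every $C^l$ norm. This proves (iii).

\subsection{The zero set of $U$}
Part (iv) follows by applying the next lemma to a ball contained in $\{U=0\}$.

\begin{lem}\label{bar}
Assume \eqref{con} and put $l=2k/(k-q)$. There is $c_0=c_0(n,k,\alpha)>0$ with the following property. Let $B\subset\Sn$ be the closed ball of radius $r\le1$ about $x_0$, and let $\kappa=c_0(\max_B\psi)^{-1/(m-1)}$. If $U<\kappa r^l$ on $\partial B$, then $u(x_0,t)$ is bounded on $[0,T)$. In particular, $U(x_0)=0$.
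\end{lem}

\begin{proof}
Let $d=\operatorname{dist}(\cdot,x_0)$. Since $l>2$, the function $d^l$ is $C^2$ on $B$, and $W_{d^l}\le C_1d^{l-2}g$. As $(l-2)m=l$, we can choose $c_0$ so that
\[
\psi\,\s_k(\kappa C_1d^{l-2}g)^\alpha\le\kappa d^l\qquad\text{on }B.
\]
By (ii), the function $G=e^\tau(\tilde u-\kappa d^l)/\langle x,x_0\rangle$ is negative on $\partial B$ for all large $\tau$. Linear functions have $W=0$. So at a positive spatial maximum of $G$ we have $0<W_{\tilde u}\le\kappa W_{d^l}$, and \eqref{nflow} gives $\partial_\tau G\le0$ there. Hence $G$ is bounded above. Finally, $G(x_0,\tau)=u(x_0,t)$.
\end{proof}

\section{Proof of Theorem \ref{opt}}\label{sec:6}
\subsection{Loss of convexity}
Following the strategy of \cite{AMZ13}, we perturb a degenerate initial datum. Suppose that $W_\varphi(\xi,\xi)<0$ for some tangent vector $\xi$ at $x_0$. Put
\[
e=\xi-\varphi(x_0)^{-1}\langle D\varphi(x_0),\xi\rangle x_0 .
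\]
At $x_0$ we have $D_e\varphi=0$ and $D^2_{ee}\varphi<0$, so $D^2_{ee}(\varphi^{m+1})<0$. Let $x'$ denote the orthogonal projection of $x$ to $e^\perp$, and fix $0<\epsilon<|x_0'|/2$.

Let $\mathcal M(y,z)$ be a smooth, convex, nondecreasing function on the quadrant, homogeneous of degree one, which equals $\max\{y,z\}$ when $\max\{y,z\}\ge2\min\{y,z\}$. Then $u_0=\mathcal M(|x'|,\epsilon|x|)$ is smooth away from the origin and convex, and
\[
D^2u_0\ge\mathcal M_yD^2|x'|+\epsilon\mathcal M_zD^2|x| .
\]
So $D^2u_0$ has rank at least $n-1\ge k$. Thus $u_0$ is admissible, and \eqref{uflow} has a smooth admissible solution with initial value $u_0$ for a short time.

Near $x_0$ we have $u_0=|x'|$. There the homogeneous extension of the initial speed is
\[
\varphi^{m+1}\s_k(D^2u_0)^\alpha=\tbinom{n-1}k^{\alpha}\varphi^{m+1}|x'|^{-m}.
\]
Since $|x'|$ is constant in the direction $e$, we get $D^2_{ee}u=0$ and $\partial_tD^2_{ee}u<0$ at $(x_0,0)$. Hence $u(\cdot,t_1)$ is not convex for some small $t_1>0$.

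Let $\epsilon'>0$ be small. By continuous dependence on the initial value, the solution starting from the uniformly convex datum $u_0+\epsilon'$ is smooth on $[0,t_1]$ and is not convex at time $t_1$. This proves (i).

\subsection{A limit with a vertex}
Fix $e\in\Sn$. The functions
\[
\varphi_\infty=(2\langle x,e\rangle+1)_+,\qquad w=(2\langle x,e\rangle+\tfrac12)_+
\]
on $\Sn$ are support functions, each of the convex hull of a ball and the origin. Choose smooth positive functions $\varphi_j$, rotationally symmetric about $e$, with $W_{\varphi_j}>0$ and $\varphi_j\to\varphi_\infty$ uniformly. Let $\psi_j,f_j,U_j,\Lambda_j$ and $\|\cdot\|_j$ be the corresponding objects.

For large $j$ we have $\varphi_j\ge\frac14$ on the support of $w$, so $\|w\|_j\le C$. By Lemma \ref{var}, $\Lambda_j\ge c$. Since $\Lambda_j^{k+1}=\|U_j\|_j^{p-k-1}$ and $f_j\ge c$, \eqref{sup} gives $U_j\le C$. On the other hand, $\psi_j\to0$ uniformly on the ball of radius $\pi/3$ about $-e$. By Lemma \ref{bar} with $r=\frac12$, for large $j$ the function $U_j$ vanishes on the ball of radius $\frac12$ about $-e$. We fix such a $j$ and drop the index.

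By uniqueness, $U$ depends only on the distance $\theta$ from $-e$. Its zero set is convex and lies in an open hemisphere, so it is a cap $\{\theta\le\theta_0\}$ with $0<\theta_0<\pi/2$. For $\theta>\theta_0$ the principal radii are $U''+U$ and $y=U+U'\cot\theta>0$, the latter with multiplicity $n-1$. Put $Y=y^k\sin^n\theta$ and $Z=U/\cos\theta$. For $\theta_0<\theta<\pi/2$, equation \eqref{cm} and the definition of $y$ give
\[
Y'=k\tbinom{n-1}{k-1}^{-1}fU^q\sin^{n-1}\theta\cos\theta,\qquad Z'=\frac{y\sin\theta}{\cos^2\theta}.
\]
Moreover $Y(\theta_0)=Z(\theta_0)=0$, because $U\in C^1$.

Write $\asymp$ for equality up to positive constant factors as $\theta\downarrow\theta_0$. Then $Y'\asymp Z^q$ and $Z'\asymp Y^{1/k}$, so $Y^{1/k}Y'\asymp Z^qZ'$. Integration gives $Y^{(k+1)/k}\asymp Z^p$, that is, $Z'\asymp Z^{p/(k+1)}$. Therefore
\[
U\asymp(\theta-\theta_0)^{\frac{k+1}{k+1-p}},\qquad |\nabla U|^2\asymp U^{\frac{2p}{k+1}} .
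\]
This proves (ii).\qed

\end{document}
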